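\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\rem}{\medskip\noindent{\bf Remark: }}

\begin{document}

\title[Birkhoff type decompositions by nested cosets]
{Birkhoff type decompositions and nested cosets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the factorization theorem of Ebrahimi-Fard,
Guo and Manchon for complete filtered associative and Lie algebras
with an arbitrary filtration preserving linear map. The solutions of
the factorization problem modulo a term of the filtration form a
single coset, and the Baker--Campbell--Hausdorff recursion passes
from one such coset to the next. One induction therefore gives
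existence, uniqueness and convergence together. We also record a
recursion that does not involve the Baker--Campbell--Hausdorff
series, and a non-recursive formula for the factorization of formal
exponentials of Barron, Huang and Lepowsky.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sect:intro}

The problem of splitting an exponential into two factors, according
to an additive splitting of the exponent, comes up in perturbative
renormalization~\cite{CK}, in conformal field theory~\cite{BHL}, in
the theory of combinatorial Hopf algebras~\cite{ABS} and in numerical
analysis on Lie groups~\cite{MQZ}. Ebrahimi-Fard, Guo and
Manchon~\cite{EGM}, continuing the work in~\cite{EGK}, showed that at
the formal level one theorem accounts for all these cases. To a
filtration preserving linear map $P$ on a complete filtered
associative or Lie algebra $A$ they attach a map $\chi:A_1\to A_1$,
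the limit of a recursion built from the Baker--Campbell--Hausdorff
series. Their main result \cite[Theorem~3]{EGM} is the decomposition
$$
  \exp(a)=\exp\big(P(\chi(a))\big)\exp\big((\id_A-P)(\chi(a))\big),
  \qquad a\in A_1 .
$$

The work behind this theorem is done in \cite[Proposition~1]{EGM},
which constructs $\chi$ and shows that it is bijective. The proof has
four parts: a contraction estimate on iterated commutators, the fixed
point theorem for the metric of the filtration, an induction and a
passage to the limit showing that $\chi$ respects the filtration, and
a lemma on dilation of distances. Lie algebras are then handled by
extending $P$ to the enveloping algebra. The survey~\cite{EM} keeps
the four parts but carries them out in the Lie algebra itself. This
is the simplest proof we know in full generality, and later work such
as~\cite{AEM} quotes the proposition from~\cite{EGM}. Other arguments
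need further hypotheses. Barron, Huang and Lepowsky~\cite{BHL} treat
projectors on $\frakg[[s,t]]$ by a double recursion on coefficients.
Karabegov \cite[Proposition~2.1]{Kar} uses infinite products for a
splitting into two Lie subalgebras. The post-Lie approach
\cite{EMM,AEM} requires $P$ to satisfy a Rota--Baxter type identity.

We replace the four parts by one congruence and one induction. Instead
of following a sequence of approximations, we determine the set of
\emph{all} solutions modulo $A_n$. It is a single coset of $A_n$, and
the recursion is the formula for the next coset. These cosets are
nested, so by the definition of completeness they have exactly one
common point. No metric, fixed point theorem or continuity argument
is needed, and injectivity requires no separate proof. In the
associative case we do not use the theorem that
$\log(\exp(x)\exp(y))$ is a Lie series. In the Lie case that theorem
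is needed only to state the result.

The earlier proof is not long, and the gain is one of economy. Our
congruence (\ref{eq:key}) expresses the same fact as the contraction
estimate of~\cite{EGM}, and the difference lies in how it is used.
Lifting a solution one level at a time is a classical idea, familiar
from Hensel's lemma and from the inductive construction of Malcev
coordinates on nilpotent groups \cite[Section~1.2]{CG}.
\smallskip

The paper is arranged as follows. Subsection~\ref{subsect:main}
contains the statement and the whole proof of the main theorem.
Subsection~\ref{subsect:idem} deduces the results of~\cite{EGM} on
idempotent maps, and Subsection~\ref{subsect:free} removes the
Baker--Campbell--Hausdorff series from the recursion.
Section~\ref{sect:BHL} is a complement, on which the proof does not
depend. It gives a non-recursive formula for $\chi$ and applies it to
formal exponentials.


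\section{The general setting}
\label{sect:setting}

We work over a field of characteristic zero. Throughout, $A$ is an
associative algebra or a Lie algebra, and in the second case
``product'' means bracket. It is filtered by subspaces
$A\supseteq A_1\supseteq A_2\supseteq\cdots$ with
$A_mA_n\subseteq A_{m+n}$, and it is complete, that is,
$A\cong\varprojlim A/A_n$. An element of this inverse limit is the
same thing as a nested sequence of cosets. So completeness says that
\begin{equation}
  \label{eq:complete}
  \begin{gathered}
  \text{nested cosets }\ x_1+A_1\supseteq x_2+A_2\supseteq\cdots\\
  \text{have exactly one common point, namely }\lim x_n .
  \end{gathered}
\end{equation}


\subsection{The recursion and the factorization theorem}
\label{subsect:main}

We keep the notation of~\cite{EGM}. In two non-commuting variables,
write
$$
  C(x,y):=\log\big(\exp(x)\exp(y)\big)=x+y+\BCH(x,y).
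$$
Expanding $\exp$ and $\log$ shows that $\BCH(x,y)$ is a series of
products with at least two factors. A product of $k$ elements of
$A_1$ lies in $A_k$, so modulo any $A_n$ the series is a finite sum.
For associative $A$, with a unit adjoined if necessary, we obtain a
map $C:A_1\times A_1\to A_1$ such that
\begin{equation}
  \label{eq:C}
  \exp\big(C(x,y)\big)=\exp(x)\exp(y),\qquad x,y\in A_1 .
\end{equation}

For a Lie algebra $A$, the map $C$ is defined by the classical fact
that each homogeneous component of $C(x,y)$ is a rational linear
combination of iterated brackets of $x$ and $y$~\cite{Reu}. Here
$\exp(x)$ stands for $\exp(j(x))$, where $j$ is the canonical map to
the completed enveloping algebra, or any other filtration preserving
Lie morphism to a complete filtered associative algebra. Since $j$
commutes with brackets and limits, (\ref{eq:C}) holds in this case
too.

Fix a linear map $P:A\to A$ with $P(A_n)\subseteq A_n$ for all $n$,
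and put $\tP:=\id_A-P$. Define $\psi:A_1\to A_1$ by
$$
  \psi(x):=C\big(P(x),\tP(x)\big)=x+\BCH\big(P(x),\tP(x)\big).
$$
The $BC\!H$-recursion of~\cite{EGK,EGM} starts from
$\chi_{(0)}(a):=a\in A_1$ and continues with
\begin{equation}
  \label{eq:rec}
  \begin{aligned}
  \chi_{(n+1)}(a)&:=a-\BCH\big(P(\chi_{(n)}(a)),\tP(\chi_{(n)}(a))\big)\\
                 &\phantom{:}=\chi_{(n)}(a)+a-\psi\big(\chi_{(n)}(a)\big).
  \end{aligned}
\end{equation}

\begin{prop}[{\cite[Proposition~1]{EGM}}]
\label{prop:chi}
For each $a\in A_1$ the limit $\chi(a):=\lim\chi_{(n)}(a)$ exists and
is the only solution $x\in A_1$ of $\psi(x)=a$. Thus $\chi$ and
$\psi$ are mutually inverse bijections of $A_1$. If $a\in A_i$, then
$\chi(a)-a\in A_{2i}$.
\end{prop}

\begin{proof}
Let $x\in A_1$ and $u\in A_n$, with $n\geq1$. Replacing $x$ by $x+u$
changes $P(x)$ and $\tP(x)$ by elements of $A_n$. It therefore
changes any product of two or more such factors by an element of
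$A_{n+1}$. As $\BCH$ consists of such products,
\begin{equation}
  \label{eq:key}
  \psi(x+u)\equiv\psi(x)+u \pmod{A_{n+1}}.
\end{equation}

Fix $a\in A_1$ and consider the nested sets
$$
  S_n:=\{x\in A_1\ |\ \psi(x)\equiv a \ \ (\mathrm{mod}\ A_n)\}.
$$
Suppose that $S_n$ is a coset $y+A_n$. In particular
$a-\psi(y)\in A_n$. By (\ref{eq:key}), an element $y+u$ of $S_n$ lies
in $S_{n+1}$ exactly when $u\equiv a-\psi(y)$ modulo $A_{n+1}$. Hence
\begin{equation}
  \label{eq:step}
  S_n=y+A_n\quad\Longrightarrow\quad
  S_{n+1}=\big(y+a-\psi(y)\big)+A_{n+1}.
\end{equation}
Starting from $S_1=0+A_1$ and $\psi(0)=0$, and comparing with
(\ref{eq:rec}), we get $S_{n+2}=\chi_{(n)}(a)+A_{n+2}$ for all
$n\geq0$. By (\ref{eq:complete}), the set $\bigcap_n S_n$ of
solutions of $\psi(x)=a$ consists of the single point
$\lim\chi_{(n)}(a)$.

If $a\in A_i$, the coset $S_i$ contains $0$, so
$\chi(a)\in S_i=A_i$. Then
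$a-\chi(a)=\BCH\big(P(\chi(a)),\tP(\chi(a))\big)$ lies in $A_{2i}$.
\end{proof}

We can now state the main result of~\cite{EGM}.

\begin{thm}[{\cite[Theorem~3]{EGM}}]
\label{thm:main}
Suppose that $A$ is a complete filtered algebra, associative or Lie,
and that $P:A\to A$ is linear and preserves the filtration. Put
$D_P:=(P\circ\chi,\,\tP\circ\chi):A_1\to A_1\times A_1$.
\begin{enumerate}
  \item\label{it:exp} Every $a\in A_1$ satisfies
  $$
    \exp(a)=\exp\big(P(\chi(a))\big)\exp\big(\tP(\chi(a))\big).
  $$
  \item\label{it:right} $D_P$ is a right inverse of
  $C:A_1\times A_1\to A_1$.
  \item\label{it:all} $C$ maps $D_P(A_1)$ bijectively onto $A_1$.
  \item\label{it:sub} More generally, $C$ maps $D_P(B)$ bijectively
  onto $B$ for every subset $B\subseteq A_1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $C\circ D_P=\psi\circ\chi=\id_{A_1}$, which is
(\ref{it:right}). Taking exponentials and using (\ref{eq:C}) gives
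(\ref{it:exp}). The surjection $D_P:B\to D_P(B)$ has the left inverse
$C$, so both maps are bijections. This gives (\ref{it:sub}) and
(\ref{it:all}).
\end{proof}

\rem The proof also shows that $\chi_{(n)}(a)\equiv\chi(a)$ modulo
$A_{n+2}$. It uses neither the coefficients of $\BCH$ nor the number
of factors. If $P_1,\dots,P_r$ are filtration preserving linear maps
with sum $\id_A$, then
$x\mapsto\log\big(\exp(P_1(x))\cdots\exp(P_r(x))\big)$ satisfies
(\ref{eq:key}) for the same reason as $\psi$, and so is a bijection
of $A_1$.


\subsection{Idempotent maps}
\label{subsect:idem}

Assume here that $P^2=P$, and put $A_{1,-}:=P(A_1)$ and
$A_{1,+}:=\tP(A_1)$. Let $\tilde\chi$ be the map of
Proposition~\ref{prop:chi} for $\tP$ in place of $P$.

\begin{thm}[{\cite[Theorem~4]{EGM}}]
\label{thm:idem}
\begin{enumerate}
  \item The restriction $C_-:A_{1,-}\times A_{1,+}\to A_1$ of $C$ is
  bijective, with inverse $D_P$.
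  \item There is exactly one map
  $\Psi:A_{1,+}\times A_{1,-}\to A_{1,-}\times A_{1,+}$ with
  $C\big(\Psi(a_+,a_-)\big)=C(a_+,a_-)$ for all $a_\pm\in A_{1,\pm}$.
  It is bijective, and
  $$
    \Psi(a_+,a_-)=D_P\big(C(a_+,a_-)\big)
                 =D_P\big(\tilde\chi^{-1}(a_++a_-)\big).
  $$
\end{enumerate}
\end{thm}

\begin{proof}
Since $A_1=A_{1,-}\oplus A_{1,+}$, the map $(P,\tP)$ identifies $A_1$
with $A_{1,-}\times A_{1,+}$. Under this identification $C_-$ is
$\psi$, which proves the first item. Exchanging $P$ and $\tP$ shows
that the restriction $C_+:A_{1,+}\times A_{1,-}\to A_1$ is the
bijection $(a_+,a_-)\mapsto\tilde\chi^{-1}(a_++a_-)$. The condition
on $\Psi$ reads $C_-\circ\Psi=C_+$, that is, $\Psi=D_P\circ C_+$.
\end{proof}

By (\ref{eq:C}), the components of $\Psi=(\Psi_-,\Psi_+)$ satisfy
$$
  \exp(a_+)\exp(a_-)=\exp\big(\Psi_-(a_+,a_-)\big)\exp\big(\Psi_+(a_+,a_-)\big).
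$$
This identity characterizes $\Psi$ whenever $\exp$ is injective on
$A_1$. That is so for associative $A$, and for Lie algebras embedded
by $j$, as they are in~\cite{EGM}. For associative $A$ the map
$\exp:A_1\to1+A_1$ is bijective, so each element of $1+A_1$ is in
exactly one way a product $\eta_-\eta_+$ with
$\eta_\pm\in\exp(A_{1,\pm})$. This is \cite[Corollary~5]{EGM}.


\subsection{A recursion without the Baker--Campbell--Hausdorff series}
\label{subsect:free}

Let $P$ be arbitrary again. Implication (\ref{eq:step}) used nothing
about $\psi$ except (\ref{eq:key}). In an associative algebra we may
therefore apply it directly to the product of the two exponentials,
without taking a logarithm.

\begin{cor}
\label{cor:free}
Let $A$ be associative and $a\in A_1$. Put $y_1:=0$ and
$$
  y_{n+1}:=y_n+\exp(a)-\exp\big(P(y_n)\big)\exp\big(\tP(y_n)\big).
$$
Then $y_n\equiv\chi(a)$ modulo $A_n$ for all $n\geq1$.
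\end{cor}

\begin{proof}
The element $E(x):=\exp(P(x))\exp(\tP(x))-1$ is the sum of $x$ and a
series of products with at least two factors, each equal to $P(x)$ or
$\tP(x)$. So $E$ satisfies (\ref{eq:key}). By (\ref{eq:step}), with
$E$ in place of $\psi$ and $\exp(a)-1$ in place of $a$, the solutions
of $E(x)\equiv\exp(a)-1$ modulo $A_n$ form the coset $y_n+A_n$. One
of them is $\chi(a)$.
\end{proof}

For example, modulo $A_3$ we find $y_2\equiv a+\frac12a^2$ and then
$$
  y_3\equiv a+\tfrac12a^2-\tfrac12P(a)^2-P(a)\tP(a)-\tfrac12\tP(a)^2
     = a-\tfrac12[P(a),a],
$$
in agreement with the expansion of $\chi$ in~\cite{EGM}.


\section{Formal exponentials and a formula for $\chi$}
\label{sect:BHL}

Barron, Huang and Lepowsky asked for a closed form of their
factorization \cite[Problem~3.2]{BHL}. In~\cite{EGM} this is
rephrased as a question about $\chi$ and answered for two special
kinds of $P$. For general $P$ one can express $\chi$ through the
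iterates $\psi^k=\psi\circ\cdots\circ\psi$, where $\psi^0=\id$. The
method is the inversion of power series by finite differences, which
is known for commuting variables \cite{Lab,Bek,ABCH}. We only
transfer it to the present setting.

\begin{prop}
\label{prop:formula}
For every $N\geq1$ and $a\in A_1$,
\begin{equation}
  \label{eq:formula}
  \chi(a)\equiv\sum_{k=0}^{N-1}(-1)^k\binom{N}{k+1}\,\psi^k(a)
  \pmod{A_{N+1}}.
\end{equation}
\end{prop}

\begin{proof}
The map $P$ passes to the algebra $A_1/A_{N+1}$, and the projection
commutes with $\psi$, hence with $\chi$. So we may assume
$A_{N+1}=0$.

Call a \emph{monomial of degree $p$} a map $A_1\to A_1$ built from
$p$ occurrences of the variable by taking products and applying $P$.
Its values lie in $A_p$. Let $M_p$ be the span of the monomials of
degree at least $p$. Then $M_{N+1}=0$ and $\psi-\id\in M_2$. Consider
the linear operator $\Delta f:=f-f\circ\psi$ on maps
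$f:A_1\to A_1$. A monomial is linear in each occurrence of the
variable. Substituting $\id+(\psi-\id)$ for each occurrence and
expanding shows that $\Delta M_p\subseteq M_{p+1}$.

Hence $\Delta^N\id=0$, and $g:=\sum_{n<N}\Delta^n\id$ satisfies
$g\circ\psi=g-\Delta g=\id$. Therefore $g=\chi$. To conclude, use
$\Delta^n\id=\sum_k(-1)^k\binom nk\psi^k$ and
$\sum_{n<N}\binom nk=\binom N{k+1}$.
\end{proof}

For instance, $\chi(a)\equiv3a-3\psi(a)+\psi(\psi(a))$ modulo $A_4$.

Now let $\frakg=\frakg^-\oplus\frakg^+$ be a Lie algebra with a
decomposition into two subspaces. Take $A=\frakg[[s,t]]$, filtered by
total degree, and let $P$ be the projection onto $\frakg^-[[s,t]]$
along $\frakg^+[[s,t]]$. The bijectivity in the next statement is
\cite[Theorem~3.1]{BHL}.

\begin{cor}
The map
$$
  C:s\frakg^-[[s,t]]\times t\frakg^+[[s,t]]\longrightarrow
  V:=s\frakg^-[[s,t]]\oplus t\frakg^+[[s,t]]
$$
is bijective. Its inverse is $(P,\tP)\circ\chi$, with $\chi$ given by
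{\rm(\ref{eq:formula})}.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:idem} it suffices to show that $\psi$ and $\chi$
preserve $V$. Every non-zero bracket in $\BCH$ involves both
arguments. So for $x\in V$ we have
$\psi(x)-x\in st\,\frakg[[s,t]]\subseteq V$, as in
\cite[Section~4]{EGM}. Since $V$ is a closed subspace,
(\ref{eq:formula}) then gives $\chi(V)\subseteq V$.
\end{proof}

\rem Formula (\ref{eq:formula}) is closed in the sense that $\chi$
does not occur on its right-hand side. It does not give the
coefficients of $\chi$ in a basis of monomials.


\end{document}
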